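\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{tcolorbox}
\usepackage{hyperref}

\tcbset{colback=gray!10, colframe=black, boxrule=0.5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Inter}{\textsc{Intersecting}}

\begin{document}

\title{{\bf A Simple Optimal Analysis of the Canonical Tester\\ for Intersecting Uniform Families}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-subsets of $[n]$ is $\eps$-far from intersecting if it still contains two disjoint sets after any deletion of at most $\eps \cdot \binom{n}{k}$ members.
Haviv and Parnas (RANDOM,~2024) proved that for fixed $r$ and $\eps \geq \Omega((\frac{k^2}{n})^r)$, such families can be told apart from intersecting ones with one-sided error and $O(\frac{\ln k}{\eps})$ non-adaptive queries.
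We give a short self-contained proof of their theorem, in which a single random coloring takes the place of an inductive decomposition of the family.
The proof also eliminates the factor $\ln k$. This yields the optimal bound $O(\frac{1}{\eps})$ for every fixed $r$ and answers their question on the necessity of this factor.
\end{abstract}

\section{Introduction}

A family of sets is intersecting if no two of its members are disjoint.
Intersecting subfamilies of $\binom{[n]}{k}$, the collection of $k$-subsets of $[n]=\{1,\ldots,n\}$, are a classical subject of extremal combinatorics, going back to the theorem of Erd\H{o}s, Ko, and Rado~\cite{EKR61} that they have at most $\binom{n-1}{k-1}$ members when $n \geq 2k$.

Property testing asks how much of a family must be inspected to notice that it is far from having such a property.
For intersectingness, this question was raised by Chen, De, Li, Nadimpalli, and Servedio~\cite{CDLNS24} for sets of arbitrary sizes, and by Haviv and Parnas~\cite{HP24} for uniform families.
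In the latter problem, denoted $\Inter_{n,k,\eps}$, a randomized algorithm makes membership queries to an unknown family $\calF \subseteq \binom{[n]}{k}$.
It should accept if $\calF$ is intersecting, and reject if every intersecting subfamily of $\calF$ omits more than $\eps \cdot \binom{n}{k}$ members of $\calF$.
The main technical result of~\cite{HP24} is the following.

\begin{theorem}[{\cite[Theorems~1.2 and~4.4]{HP24}}]\label{thm:HP}
Each integer $r \geq 1$ admits constants $c_1$ and $c_2$ such that, whenever $n \geq 2k$ and $c_1 \cdot (\frac{k^2}{n})^r \leq \eps < 1$, the problem $\Inter_{n,k,\eps}$ has a non-adaptive one-sided error tester that makes at most $c_2 \cdot \frac{\ln k}{\eps}$ queries and runs in time polynomial in $n$.\footnote{The bound is meant for $k \geq 2$, where $\ln k$ is positive. Our result covers $k=1$ as well. Statements of~\cite{HP24} are numbered as in its arXiv version.}
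\end{theorem}

The algorithm behind this theorem is the \emph{canonical tester}, which queries independent uniform $k$-sets and rejects upon finding two disjoint members of $\calF$.
Haviv and Parnas also showed that $\Omega(\frac{1}{\eps})$ queries are necessary whenever $\binom{n}{k}^{-1} \leq \eps < \frac12$. They matched this bound for $r=2$ by a separate argument, and asked whether the logarithmic factor is needed for larger $r$.

\subsection{Our Contribution}

We give a simpler proof of Theorem~\ref{thm:HP}. It analyzes the same tester, treats all values of $r$ at once, and needs only the union bound, linearity of expectation, and Markov's inequality. It also gives a stronger conclusion.

\begin{theorem}[One-Sided Error Tester]\label{thm:intro}
Fix an integer $r \geq 1$. If $n \geq 2k$ and $\eps \geq \Omega((\frac{k^2}{n})^r)$, then the canonical tester solves $\Inter_{n,k,\eps}$ with $O(\frac{1}{\eps})$ queries.
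\end{theorem}

The hidden constants depend only on $r$ and are given in Theorem~\ref{thm:main}.
The number of queries is optimal up to a constant factor wherever the above lower bound applies.
The other testers of~\cite{HP24}, one with two-sided error and one for $n=\Theta(k)$, are separate results that we do not revisit.

\subsection{Proof Techniques}

The original proof of Theorem~\ref{thm:HP} has three parts.
The first shows that two families that are far from cross-intersecting remain so after their intersections with a small set are suitably fixed~\cite[Lemma~4.6]{HP24}.
The second iterates this restriction until no small set meets almost all members of the second family~\cite[Lemma~4.8]{HP24}.
The third uses $r$ stages of sampling to grow a $k$-ary tree of members of that family, and then finds a member of the first family that misses one of them~\cite[Lemma~4.9]{HP24}.
The factor $\ln k$ pays for a union bound over the tree.

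Our proof uses none of these three parts.
We greedily pair up disjoint members of $\calF$ and let $\calH$ be the family of paired sets. If $\calF$ is $\eps$-far from intersecting, then $\calH$ has density above $\eps$.
The point is that two \emph{independent} random members of $\calH$ are already disjoint with constant probability, so the tester only has to hit $\calH$ a constant number of times.

To see why, draw $4^r$ of the pairs $(A_i,B_i)$ at random.
Since $\calH$ is large, a drawn set typically shares fewer than $r$ elements with all the other pairs together, and only shared elements affect disjointness.
Now color $[n]$ red and blue at random.
On average, at least two pairs have the shared elements of $A_i$ all red and those of $B_i$ all blue, and any two such pairs satisfy $A_i \cap B_j = \emptyset$.

\subsection{Related Work}

To our knowledge, the only earlier proof of Theorem~\ref{thm:HP} is that of~\cite{HP24}, and we retain two elementary ingredients from that paper.
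One is the greedy pairing, which is used there for $r=2$ (see~\cite[Lemma~4.2]{HP24}, an analogue of a lemma of~\cite{CDLNS24}).
The other is the count of sets containing $r$ prescribed elements, which gives rise to the quantity $(k^2/n)^r$ and also appears in work of Frankl and Kupavskii~\cite{FK20}.

The closest relative of our key lemma is a result of Balogh, Bollob\'as, and Narayanan~\cite[Lemma~3.1]{BBN15}.
They applied the set-pairs inequality of Bollob\'as~\cite{Bol65} to induced matchings in the Kneser graph, and deduced that a $k$-uniform family needing $\ell$ deletions to become intersecting has at least $\ell^2/(2\binom{2k}{k})$ disjoint pairs.
For $\ell$ in our range, Lemma~\ref{lemma:disjoint} replaces $\binom{2k}{k}$ by a constant depending only on $r$.
Other removal lemmas for disjoint pairs were obtained by Das and Tran~\cite{DT16} and by Friedgut and Regev~\cite{FR18}.

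The random coloring we use is the standard proof of Tuza's variant~\cite{Tuza87} of the set-pairs inequality.
Studying disjoint pairs through the union of several random members goes back to Alon and Frankl~\cite{AF85}, who used it for upper bounds.
What we add is the observation that randomly drawn pairs can be trimmed to sets of size less than $r$, after which the set-pairs argument no longer depends on $k$.

\subsection{Outline}
Section~\ref{sec:prel} fixes the terminology, and Section~\ref{sec:tester} contains the entire proof.

\section{Preliminaries}\label{sec:prel}

Throughout, $n$, $k$, and $r$ are positive integers with $n \geq 2k$, and $\eps \in (0,1)$.
A family $\calF \subseteq \binom{[n]}{k}$ is \emph{$\eps$-far from intersecting} if $|\calH| > \eps \cdot \binom{n}{k}$ for every $\calH \subseteq \calF$ such that $\calF \setminus \calH$ is intersecting.
A \emph{one-sided error tester} for $\Inter_{n,k,\eps}$ always accepts an intersecting family, and rejects each family that is $\eps$-far from intersecting with probability at least $2/3$.
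It is \emph{non-adaptive} if it chooses all its queries before seeing any answer.

We will use the fact that a given set of size $r$ is contained in at most a $(k/n)^r$ fraction of the members of $\binom{[n]}{k}$. Indeed, this fraction is $\prod_{i=0}^{r-1}\frac{k-i}{n-i}$ if $r \leq k$, and zero otherwise.

\section{One-Sided Error Tester}\label{sec:tester}

We recall the algorithm of~\cite{HP24}.

\begin{tcolorbox}
\textsc{Canonical Tester} with $m$ samples\\
Input: A membership oracle for a family $\calF \subseteq \binom{[n]}{k}$.
\begin{enumerate}
\item Draw independent uniform sets $G_1,\ldots,G_m \in \binom{[n]}{k}$ and query them all.
\item Reject if two of them are disjoint members of $\calF$. Otherwise, accept.
\end{enumerate}
\end{tcolorbox}

The following is the precise form of Theorem~\ref{thm:intro}. It implies Theorem~\ref{thm:HP} with $c_1 = 4^{r^2+1}$ and $c_2 = 6 \cdot 16^r/\ln 2$.

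\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:eps}
\eps \geq 4^{r^2+1} \cdot \Big(\frac{k^2}{n}\Big)^r .
\end{equation}
Then the canonical tester with $m = \lfloor 6 \cdot 16^r/\eps \rfloor$ samples is a non-adaptive one-sided error tester for $\Inter_{n,k,\eps}$. For fixed $r$, it runs in time polynomial in $n$.
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{lemma:disjoint}
Assume~\eqref{eq:eps}, and let $\calH \subseteq \binom{[n]}{k}$ be a family of size at least $\eps \cdot \binom{n}{k}$ that can be partitioned into pairs $\{A,B\}$ with $A \cap B = \emptyset$.
Then the probability $p$ that two independent uniform members of $\calH$ are disjoint is at least $16^{-r}$.
\end{lemma}

\begin{proof}
Put $t = 4^r$.
For any fixed set $U \subseteq [n]$ of size at most $tk$, a union bound over the $r$-subsets of $U$ shows that a uniform member $A$ of $\calH$ satisfies
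\begin{equation}\label{eq:trace}
\Pr\big[\,|A \cap U| \geq r\,\big] \;\leq\; (tk)^r \cdot \frac{(k/n)^r \cdot \binom{n}{k}}{|\calH|} \;\leq\; \frac{4^{r^2}}{\eps} \cdot \Big(\frac{k^2}{n}\Big)^r \;\leq\; \frac14 .
\end{equation}

Draw $A_1,\ldots,A_t$ from $\calH$ uniformly and independently, and let $B_i$ be the set paired with $A_i$.
The pairs $(A_i,B_i)$ are independent of one another, and each $B_i$ is also uniform in $\calH$. Define
\[
A'_i = A_i \cap \bigcup_{j \neq i} B_j
\qquad\text{and}\qquad
B'_i = B_i \cap \bigcup_{j \neq i} A_j .
\]
Both unions have size at most $tk$ and are independent of $(A_i,B_i)$.
Hence, for each $i$, two applications of~\eqref{eq:trace} show that with probability at least $1/2$, both $A'_i$ and $B'_i$ have size at most $r-1$.

Next, color each element of $[n]$ red or blue by an independent fair coin.
Call an index $i$ \emph{good} if all elements of $A'_i$ are red and all elements of $B'_i$ are blue.
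These two sets are disjoint, because $A_i$ and $B_i$ are, so $i$ is good with probability at least $\frac12 \cdot 2^{-2(r-1)} = 2/t$.
Thus the number $Z$ of good indices satisfies $\Ex[Z] \geq 2$.

If $i \neq j$ are both good, then $A_i \cap B_j = \emptyset$, since a common element would lie in the red set $A'_i$ and in the blue set $B'_j$.
So at least $Z(Z-1)$ ordered pairs of distinct indices $(i,j)$ satisfy $A_i \cap B_j = \emptyset$.
On the other hand, each of the $t(t-1)$ ordered pairs does so with probability exactly $p$, as $A_i$ and $B_j$ are independent and uniform in $\calH$.
Taking expectations and using $Z(Z-1) \geq Z-1$, we obtain
\[
t(t-1) \cdot p \;\geq\; \Ex[Z(Z-1)] \;\geq\; \Ex[Z]-1 \;\geq\; 1 ,
\]
and therefore $p \geq t^{-2} = 16^{-r}$.
\end{proof}

It remains to find such a family $\calH$ inside the input and to wait for the samples to hit it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
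The tester is non-adaptive and never rejects an intersecting family.
Its running time is polynomial in $n$ and $m$, and hence in $n$, because~\eqref{eq:eps} gives $1/\eps \leq n^r$.

Let $\calF$ be $\eps$-far from intersecting.
Remove two disjoint members from $\calF$ for as long as this is possible, and let $\calH$ consist of the removed sets.
What remains is intersecting, so $|\calH| > \eps \cdot \binom{n}{k}$.
By Lemma~\ref{lemma:disjoint}, two independent uniform members of $\calH$ are disjoint with probability $p \geq 16^{-r}$.

For the analysis, extend the samples to an infinite independent sequence $G_1,G_2,\ldots$ and cut it into consecutive rounds, each ending as soon as two of its samples have landed in $\calH$.
The rounds are independent, and each has expected length at most $2/\eps$.
The two samples of a round that land in $\calH$ are independent and uniform in $\calH$, so they are disjoint with probability $p$.
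Let $T$ be the number of samples drawn by the end of the first round in which they are disjoint.
The $\ell$th round contributes to $T$ with probability $(1-p)^{\ell-1}$, independently of its own length, so
\[
\Ex[T] \;\leq\; \sum_{\ell \geq 1} (1-p)^{\ell-1} \cdot \frac{2}{\eps} \;=\; \frac{2}{p \cdot \eps} \;\leq\; \frac{2 \cdot 16^r}{\eps} .
\]
By Markov's inequality, $\Pr[T > m] \leq \Ex[T]/(m+1) \leq 1/3$.
Whenever $T \leq m$, the tester sees two disjoint members of $\calH \subseteq \calF$ and rejects.
\end{proof}

\begin{remark}
The constants were chosen to keep the calculation short. Theorem~\ref{thm:HP} leaves $c_1$ unspecified. Its proof in~\cite{HP24} gives $2 \cdot 3^{r^2}$, and ours gives the larger value $4^{r^2+1}$, both of the form $2^{\Theta(r^2)}$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AF85}
N.~Alon and P.~Frankl.
\newblock The maximum number of disjoint pairs in a family of subsets.
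\newblock {\em Graphs Combin.}, 1:13--21, 1985.

\bibitem{BBN15}
J.~Balogh, B.~Bollob\'as, and B.~Narayanan.
\newblock Transference for the Erd\H{o}s--Ko--Rado theorem.
\newblock {\em Forum Math. Sigma}, 3:e23, 2015. arXiv:1609.01001.

\bibitem{Bol65}
B.~Bollob\'as.
\newblock On generalized graphs.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{CDLNS24}
X.~Chen, A.~De, Y.~Li, S.~Nadimpalli, and R.~A. Servedio.
\newblock Testing intersecting and union-closed families.
\newblock In {\em Proc. ITCS 2024}, pages 33:1--33:23, 2024. arXiv:2311.11119.

\bibitem{DT16}
S.~Das and T.~Tran.
\newblock Removal and stability for Erd\H{o}s--Ko--Rado.
\newblock {\em SIAM J. Discrete Math.}, 30(2):1102--1114, 2016. arXiv:1412.7885.

\bibitem{EKR61}
P.~Erd\H{o}s, C.~Ko, and R.~Rado.
\newblock Intersection theorems for systems of finite sets.
\newblock {\em Quart. J. Math.}, 12:313--320, 1961.

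\bibitem{FK20}
P.~Frankl and A.~Kupavskii.
\newblock Maximal degrees in subgraphs of Kneser graphs.
\newblock arXiv:2004.08718, 2020.

\bibitem{FR18}
E.~Friedgut and O.~Regev.
\newblock Kneser graphs are like Swiss cheese.
\newblock {\em Discrete Analysis}, 2018. arXiv:1702.04073.

\bibitem{HP24}
I.~Haviv and M.~Parnas.
\newblock Testing intersectingness of uniform families.
\newblock In {\em Proc. APPROX/RANDOM 2024}, volume 317 of {\em LIPIcs}, pages 35:1--35:15, 2024. arXiv:2404.11504.

\bibitem{Tuza87}
Z.~Tuza.
\newblock Inequalities for two set systems with prescribed intersections.
\newblock {\em Graphs Combin.}, 3:75--80, 1987.

\end{thebibliography}

\end{document}
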